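# A short proof of the Raghavan–Xiao dichotomies for Borel dichromatic number and Borel order dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raghavan and Xiao generalized the $\mathcal G_0$-dichotomy to the Borel dichromatic number of digraphs, and deduced a dichotomy for Borel order dimension. We give a short proof of these results. It iterates one lemma about Polish spaces carrying a $\sigma$-ideal, and it uses nothing deeper than Lusin's separation theorem. The same argument produces a *minimal* homomorphism for every analytic digraph. This was known only for Borel digraphs, and it answers a question of Raghavan and Xiao.

## 1. The theorems

A *digraph* on $X$ is an irreflexive relation $R\subseteq X^2$. A *$k$-cycle* is a nonempty tuple $(x_i)_{i<k}$ with $x_i\,R\,x_{i+1}$ for all $i$, where indices are read modulo $k$. Repetitions are allowed, and irreflexivity forces $k\ge2$. The cycle is *minimal* if $x_i\,R\,x_j$ holds only for $j\equiv i+1$. A *homomorphism* of digraphs is a map that sends edges to edges. It is *minimal* if it also sends minimal cycles to minimal cycles.

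The *girth* of $A\subseteq X$ is the least $k$ such that $A$ contains a $k$-cycle. If there is no such $k$, the girth is $\infty$ and $A$ is *acyclic*. A shortest cycle in any set is minimal, since an edge $x_i\,R\,x_j$ with $j\not\equiv i+1$ would give the shorter cycle $(x_j,x_{j+1},\dots,x_i)$.

A *selector* $E$ assigns to each finite sequence $\sigma$ of integers $\ge2$ an element $E(\sigma)\in\prod_{j<|\sigma|}\sigma(j)$. Given $E$ and $f\colon\omega\to\{2,3,\dots\}$, put
$$T_f=\prod_{n}f(n),\qquad s_n=E(f{\restriction}n),\qquad [s]=\{x\in T_f: s\subseteq x\}.$$
The *basic cycles of level $n$* are the tuples
$$(s_n{}^\frown i^\frown y)_{i<f(n)},\qquad y\in\prod_{j>n}f(j).$$
The digraph $\mathcal G_0(E,f)$ on $T_f$ consists of the edges of all basic cycles.

**Theorem 1.** *Let $R$ be an analytic digraph on a Polish space $X$. Exactly one of the following holds.*

1. *$X$ is a countable union of Borel acyclic sets, that is, $R$ has countable Borel dichromatic number.*
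2. *For every selector $E$ there is an $f$ such that:*
   - *(a) $f(m)\le f(n)$ whenever $s_m\subseteq s_n$;*
   - *(b) there is a continuous minimal homomorphism from $\mathcal G_0(E,f)$ to $R$;*
   - *(c) $R$ has a minimal $f(n)$-cycle for every $n$.*

By (c), if every minimal cycle of $R$ has at most $k+1$ vertices, then $f\le k+1$. This is the clause on "$k$-uniform" digraphs in [RX]. For symmetric $R$ it gives $f\equiv2$, which is the $\mathcal G_0$-dichotomy of [KST].

Now let $\le$ be a Borel quasi-order on a Polish space $P$, and write $p\sim q$ if $p\le q\le p$. An *extension* of $\le$ is a quasi-order that contains $\le$ and induces the same equivalence relation $\sim$. We say that $\le$ has *countable Borel order dimension* if it has Borel extensions $\preceq_n$ $(n\in\omega)$ such that, whenever $q\not\le p$, there is an $n$ with $p\preceq_n q$. This is the definition in [RX], written on $P$ instead of $P/{\sim}$.

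**Theorem 2.** *Let $\le$ be a Borel quasi-order on a Polish space $P$. Exactly one of the following holds.*

1. *$\le$ has countable Borel order dimension.*
2. *For every selector $E$ there are an $f$ and continuous maps $\varphi_0,\varphi_1\colon T_f\to P$ such that $\varphi_0(x)\le\varphi_1(y)$ for every edge $(x,y)$ of $\mathcal G_0(E,f)$, while $\varphi_0(x)$ and $\varphi_1(x)$ are incomparable for every $x$.*

## 2. Previous work and what is new

Kechris, Solecki and Todorcevic [KST] proved the $\mathcal G_0$-dichotomy by effective methods. Miller gave a classical proof that uses finite approximations and a transfinite derivative; see [Mi1], and [dRM, Mi2] for recent versions. Bernshteyn's proof [Be] instead uses a $\sigma$-ideal of small sets of homomorphisms from finite graphs. His method was recently adapted to the $L_0$ dichotomy in [MW]. Lecomte [Le] and Grebík [Gr] proved related dichotomies for hypergraphs.

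Raghavan and Xiao proved three dichotomies:

- Theorem 1 for Borel $R$ [RX, Theorem 3.23];
- Theorem 1 for analytic $R$, without minimality in (b) [RX, Theorem 3.25];
- Theorem 2 [RX, Theorem 3.32].

They asked whether minimality can be achieved for analytic $R$ [RX, Question 3.26].

Their proof, the only one I know of, follows Bernshteyn's method. It forms spaces of homomorphisms from finite approximations of $\mathcal G_0(E,f)$, with witnesses for edges and for non-edges. It then develops a calculus of tiny, small and large subsets of these spaces under a product operation [RX, 3.11–3.22]. Finally it takes separate limits for vertices, edges and non-edges. The witnesses for non-edges are the reason that $R$ must be Borel.

**The new result** here is minimality for analytic digraphs, which answers Question 3.26 positively.

**The new proof** gives all three dichotomies at full strength. It rests on three simplifications.

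1. *The induction remembers only a $\sigma$-ideal.* Its hypothesis is that certain maps pull null sets back to null sets, and this is automatic for compositions. There are no finite approximating digraphs, spaces of homomorphisms, or product calculus. The inductive step is Lemma 5.
2. *One limit formula suffices.* We take the limit in every space of the construction, not just in $X$. So whatever was arranged pointwise at a finite stage holds for the final map, whether or not it is a closed condition.
3. *Non-edges are never tracked.* The limit map sends $[s_n]$ onto a set of girth exactly $f(n)$. This one fact gives (a), (c) and minimality, and so the Borel and analytic cases are the same.

Several ideas are borrowed. Carrying a $\sigma$-ideal through the construction is Bernshteyn's idea, and the last step of Lemma 5 is an abstract form of his argument that large sets stay large. Discarding short cycles to obtain (a) comes from [RX]. Section 5 is a condensed version of their reduction from orders to digraphs. Lemmas 3 and 4 are standard.

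We quote only the following textbook facts about Polish spaces [Ke, §§8 and 14].

- Analytic sets are the continuous images of Polish spaces. They include the Borel sets, and they are closed under countable unions and intersections, finite products, and continuous images and preimages.
- Disjoint analytic sets are separated by a Borel set (Lusin).
- The Baire category theorem holds, and a nonmeager Borel set is comeager in some nonempty open set.

## 3. Two standard lemmas

The first lemma is a form of Lusin's theorem; compare [dRM, §1].

**Lemma 3.** *Let $Y$ be Polish and let $C_k\subseteq Y^k$ be analytic for each $k\ge1$. Call $A\subseteq Y$ free if $A^k\cap C_k=\emptyset$ for all $k$. Then every free analytic set lies in a free Borel set. In particular, in an analytic digraph every acyclic analytic set lies in an acyclic Borel set.*

*Proof.* Suppose a product $\prod_{i<k}A_i$ of analytic sets misses $C_k$, and fix $j<k$. The set
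$$\{y_j:\ (y_i)_{i<k}\in C_k\text{ and }y_i\in A_i\text{ for all }i\ne j\}$$
is analytic and disjoint from $A_j$. By Lusin's theorem we can enlarge $A_j$ to a Borel set so that the product still misses $C_k$.

Let $A$ be free and analytic. Starting from $A^k$ and treating each $j<k$ in turn, we obtain Borel sets $B_{k,j}\supseteq A$ such that $\prod_{j<k}B_{k,j}$ misses $C_k$. Then $\bigcap_{k}\bigcap_{j<k}B_{k,j}$ is the required set. ∎

The second lemma shows that the alternatives of Theorem 1 exclude each other.

**Lemma 4.** *There is a selector $E$ such that no $\mathcal G_0(E,f)$ has a continuous homomorphism to a digraph covered by countably many Borel acyclic sets.*

*Proof.* List $\omega^{<\omega}$ as $(t_n)_{n\in\omega}$ with $|t_n|\le n$. For $|\sigma|=n$, choose $E(\sigma)$ to extend $t_n$ whenever this is possible. Then for every $f$, every nonempty open subset of $T_f$ contains some $[s_n]$.

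Suppose there were such a homomorphism. Pulling back the cover, we cover $T_f$ by countably many Borel acyclic sets. One of them, $B$, is nonmeager, and hence comeager in some $[s_n]$. The sets $\{y: s_n{}^\frown i^\frown y\in B\}$ for $i<f(n)$ are then comeager, so they have a common point. This gives a basic cycle in $B$, a contradiction. ∎

## 4. Proof of Theorem 1

An *ideal space* is a Polish space $Z$ with a $\sigma$-ideal of Borel sets, called *null*, such that $Z$ itself is not null. In particular $Z\neq\emptyset$. A *morphism* of ideal spaces is a continuous map under which preimages of null sets are null.

Compositions of morphisms are morphisms. A non-null closed subset of an ideal space is an ideal space under the restricted ideal, and its inclusion map is a morphism.

Assume that alternative 1 fails. Then $X$ is an ideal space whose null sets are the countable unions of Borel acyclic sets. We prove alternative 2.

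### The inductive step

**Lemma 5.** *For every morphism $g\colon Z\to X$ there are $k\ge2$, an ideal space $W$, and morphisms $r_0,\dots,r_{k-1}\colon W\to Z$ such that:*

- *(i) $(g(r_i(w)))_{i<k}$ is a cycle for every $w\in W$;*
- *(ii) the set $\bigcup_{i<k}g[r_i[W]]$ has girth at least $k$.*

*Proof.* For null $N\subseteq Z$, let $\gamma(N)$ be the girth of the analytic set $g[Z\setminus N]$. This number is finite. Otherwise Lemma 3 gives an acyclic Borel set $B\supseteq g[Z\setminus N]$, and then $Z=N\cup g^{-1}[B]$ is null.

Enlarging $N$ cannot decrease $\gamma(N)$. It follows that $\gamma$ is bounded, since $\gamma(N_j)\to\infty$ would give $\gamma(\bigcup_jN_j)=\infty$. Choose a null set $M$ for which $k=\gamma(M)$ is largest.

The set
$$C=\{(z_i)_{i<k}\in(Z\setminus M)^k:\ (g(z_i))_{i<k}\text{ is a cycle}\}$$
is analytic. So it is the range of a continuous map $(r_0,\dots,r_{k-1})$ on a Polish space $W$. Conditions (i) and (ii) hold by the definitions of $C$ and $k$.

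Call a Borel subset of $W$ null if it lies in $\bigcup_{i<k}r_i^{-1}[N]$ for some null $N\subseteq Z$. These sets form a $\sigma$-ideal, and each $r_i$ pulls null sets back to null sets. For every null $N$, maximality gives $\gamma(M\cup N)=k$, so some tuple in $C$ has no entry in $N$. Hence $W$ is not null. ∎

### Iterating the lemma

Fix a selector $E$ and put $Z_0=X$. We recursively construct integers $f(n)\ge2$, ideal spaces $Z_n$ with fixed complete compatible metrics, and morphisms
$$r^n_i\colon Z_{n+1}\to Z_n\qquad(i<f(n)).$$
For $t\in\prod_{m\le j<n}f(j)$, write
$$r_t=r^m_{t(m)}\circ\dots\circ r^{n-1}_{t(n-1)}\colon Z_n\to Z_m,$$
where the empty composition is the identity.

Suppose the construction has reached $Z_n$. Then $f{\restriction}n$ is known, and hence so is $s_n$. Apply Lemma 5 to the morphism $r_{s_n}\colon Z_n\to X$. This gives $f(n)=k$, a space $W$, and morphisms $r^n_i\colon W\to Z_n$.

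There are finitely many compositions $r_t\colon W\to Z_m$ with $m\le n$, and they are continuous. So each point of $W$ has a closed neighborhood whose images under all of them have diameter at most $2^{-(n+1)}$. Countably many of these neighborhoods cover $W$, so one of them is not null. Let it be $Z_{n+1}$, and restrict the maps $r^n_i$ to it. Conditions (i) and (ii) survive the restriction.

This completes the recursion, and we have arranged that
$$\operatorname{diam} r_t[Z_n]\le2^{-n}\qquad\text{for all } m<n\text{ and } t\in\prod_{m\le j<n}f(j).\tag{1}$$

### The limit

Pick any points $z_n\in Z_n$. For each $m$ and each $x\in\prod_{j\ge m}f(j)$, define
$$\Pi_m(x)=\lim_{n\to\infty}r_{x\restriction[m,n)}(z_n)\in Z_m .$$
All terms from the $n$th on lie in $r_{x\restriction[m,n)}[Z_n]$. So by (1) and completeness, the limit exists and is uniform in $x$. Each term is a locally constant function of $x$, so $\Pi_m$ is continuous.

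Put $\Pi=\Pi_0\colon T_f\to X$. The continuous map $r_{s_n}\circ r^n_i$ commutes with limits, so
$$\Pi(s_n{}^\frown i^\frown y)=r_{s_n}\big(r^n_i(w)\big),\qquad\text{where } w=\Pi_{n+1}(y)\in Z_{n+1}.\tag{2}$$
The point $w$ does not depend on $i$. So by (2) and (i), $\Pi$ sends basic cycles to cycles, which means that it is a homomorphism. By (2) and (ii), it follows that
$$A_n=\{\Pi(x):x\in[s_n]\}\quad\text{has girth exactly } f(n).\tag{3}$$

### Conditions (a), (b) and (c)

If $s_m\subseteq s_n$, then $A_n\subseteq A_m$, so (3) gives (a). Also by (3), the image of a basic cycle of level $n$ is a shortest cycle in $A_n$, and is therefore minimal. This gives (c). It also gives (b), once we check that every minimal cycle $c$ of $\mathcal G_0(E,f)$ is a rotation of a basic cycle.

An edge of level $j$ changes only coordinate $j$, by adding $1$ modulo $f(j)$. Let $n$ be the highest level of an edge of $c$. All vertices of $c$ then have the same tail $y$ beyond coordinate $n$. Along $c$, coordinate $n$ changes at least once and returns to its initial value, so it makes every step $i\to i+1$ modulo $f(n)$. The only edge with tail $y$ that makes this step goes from $s_n{}^\frown i^\frown y$ to $s_n{}^\frown (i+1)^\frown y$.

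Thus $c$ uses every edge of one basic cycle. A minimal cycle has no repeated vertices, so $c$ is that basic cycle, up to rotation. Together with Lemma 4, this proves Theorem 1. ∎

## 5. Proof of Theorem 2

Let $I\subseteq P^2$ be the Borel set of incomparable pairs. Define a Borel digraph $R$ on the Polish space $P^2$ by
$$(p,q)\;R\;(p',q')\iff (p,q)\in I,\ \ (p',q')\in I,\ \text{ and }\ q\le p'.$$
Every vertex of $\mathcal G_0(E,f)$ lies on a basic cycle of level $0$. So the conditions on $\varphi_0,\varphi_1$ in alternative 2 say exactly that $x\mapsto(\varphi_1(x),\varphi_0(x))$ is a continuous homomorphism from $\mathcal G_0(E,f)$ to $R$. By Theorem 1 and Lemma 4, it remains to prove the following.

**Lemma 6.** *The quasi-order $\le$ has countable Borel order dimension if and only if $P^2$ is a countable union of Borel $R$-acyclic sets.*

*Proof.* Every extension $\preceq$ of $\le$ is an acyclic subset of $P^2$. Indeed, a cycle $((p_i,q_i))_{i<k}$ in it would give
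$$p_0\preceq q_0\le p_1\preceq q_1\le\dots\le p_0.$$
Then $p_0\sim q_0$, contrary to $(p_0,q_0)\in I$. So extensions that witness countable Borel order dimension, together with the acyclic set $P^2\setminus I$, form the required cover.

For the converse, we show that every Borel acyclic set $A\subseteq I$ lies in a Borel extension of $\le$. Call $Q\subseteq P^2$ *safe* if every closed walk $p_0\,Q\,p_1\,Q\cdots Q\,p_0$ stays in one $\sim$-class. We use three facts.

- The relation $Q_0={\le}\cup A$ is safe. If a closed walk had any steps in $A$, then those steps, listed in order, would form an $R$-cycle in $A$. So every closed walk uses only $\le$.
- The transitive closure of a safe analytic relation is analytic and safe, since its closed walks expand to closed walks of the original relation.
- Every safe analytic relation lies in a safe Borel relation. This is Lemma 3 with $Y=P^2$, where $C_k$ is the Borel set of tuples $((p_0,p_1),\dots,(p_{k-1},p_0))$ in which the $p_i$ are not all $\sim$-equivalent.

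Hence there are safe Borel relations $Q_0\subseteq Q_1\subseteq\cdots$, each containing the transitive closure of the one before. Their union is Borel, transitive and safe, and it contains ${\le}\cup A$. So it is a Borel extension of $\le$ containing $A$.

Now suppose $P^2=\bigcup_nB_n$, with each $B_n$ Borel and acyclic. Choose Borel extensions $\preceq_n$ containing $B_n\cap I$. If $q\not\le p$, then either $p\le q$ or $(p,q)\in I$. In both cases $p\preceq_nq$ for some $n$. This proves the lemma, and with it Theorem 2. ∎
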